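\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal H_\alpha^{N-1}}
\newcommand{\Wa}{W^{1,2}_\alpha}
\newcommand{\na}{\nabla_\alpha}
\newcommand{\Fr}{\mathcal N}

\begin{document}

\title[Blow-up profiles for the Grushin operator]{On the blow-up profile of
solutions to equations with the Grushin operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_\alpha$ be the Grushin operator in $\R^{h+k}$ and let $Q$ be the
homogeneous dimension. Abatangelo, Ferrero and Luzzini proved that a
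nontrivial weak solution of $-\Delta_\alpha u=Vu$, with
$V\in W^{1,\sigma}_{\rm loc}$ and $\sigma>Q/2$, has a nonzero homogeneous
blow-up profile at each degenerate point. We give a short proof of their
theorem under the same assumptions. A weighted Green formula, applied to two
dilates of $u$, gives the monotonicity of the frequency. Applied to a dilate
and a blow-up limit, it gives uniqueness and nondegeneracy of the profile. No
second order estimates, trace theorems or spectral expansions are needed.
\end{abstract}

\maketitle

\section{Introduction}

Given integers $h,k\ge1$ and $\alpha\in\N=\{0,1,2,\dots\}$, put $N=h+k$ and
consider the operator
\[
\Delta_\alpha:=\Delta_x+|x|^{2\alpha}\Delta_y ,\qquad (x,y)\in\R^h\times\R^k ,
\]
which goes back to Baouendi \cite{Ba} and Grushin \cite{Gr}. It is elliptic
outside $\Sigma:=\{0\}\times\R^k$, and it is hypoelliptic everywhere by
H\"ormander's theorem \cite{Ho}. We are concerned with real weak solutions of
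\begin{equation}\label{eq:u}
-\Delta_\alpha u=Vu\qquad\text{in }\Omega ,
\end{equation}
where $\Omega\subset\R^N$ is open and
\begin{equation}\label{eq:V}
V\in W^{1,\sigma}_{\rm loc}(\Omega),\qquad \sigma>Q/2,\qquad
Q:=h+(\alpha+1)k .
\end{equation}
Translations in $y$ preserve $\Delta_\alpha$, so the origin can stand for any
point of $\Sigma$.

\subsection{Asymptotic behavior at a degenerate point}

The dilations and the gauge associated with $\Delta_\alpha$ are
\[
\delta_\rho(x,y):=(\rho x,\rho^{\alpha+1}y),\qquad
d(x,y):=\big(|x|^{2\alpha+2}+(\alpha+1)^2|y|^2\big)^{\frac1{2\alpha+2}} .
\]
We write $B_r:=\{d<r\}$ and $\Sp:=\partial B_1$. A function $v$ is called
homogeneous of degree $\ell$ if $v\circ\delta_\rho=\rho^\ell v$ for all
$\rho>0$. The space $\Wa$ and the angular part $\mathcal L_\Theta$ of
$\Delta_\alpha$ are defined in Sections \ref{s:setting} and \ref{s:spherical}.
Our aim is a short proof of the following result of Abatangelo, Ferrero and
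Luzzini \cite[Theorem 1.1]{AFL}.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^N$ be a bounded connected open set with $0\in\Omega$,
assume \eqref{eq:V}, and let $u\in W^{1,2}_{\alpha,\rm loc}(\Omega)$,
$u\not\equiv0$, be a weak solution of \eqref{eq:u}. Then $-\mathcal L_\Theta$
has an eigenvalue $\mu$, with an eigenfunction $\Psi\not\equiv0$, such that for
\begin{equation}\label{eq:ell}
\ell=\frac{-(Q-2)+\sqrt{(Q-2)^2+4\mu(\alpha+1)^2}}{2}
\end{equation}
and for every $r>0$ one has
\begin{equation}\label{eq:main}
\rho^{-\ell}\,u\circ\delta_\rho\longrightarrow
d^{\,\ell}\,\Psi\Big(\frac xd,\frac y{d^{\alpha+1}}\Big)
\qquad\text{as }\rho\to0^+ ,
\end{equation}
both in $\Wa(B_r)$ and uniformly in $B_r$.
\end{theorem}

To our knowledge the only earlier proof is the one in \cite{AFL}. It combines
the Almgren-type frequency of Garofalo \cite{Ga} with the scheme of Felli,
Ferrero and Terracini \cite{FFT}. That frequency contains surface integrals,
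and so requires extension and trace theorems on $B_r$. It is differentiated
through a Pohozaev identity, which is justified by second order subelliptic
estimates and a bootstrap in fractional Sobolev spaces. The profile is then
identified by developing the spectral theory of $\mathcal L_\Theta$ and solving
the differential equations for the Fourier coefficients of $u$.

We avoid all of these steps. We regard $t\mapsto u\circ\delta_{e^t}$ as a $C^1$
curve in a fixed weighted $L^2$ space on $B_1$, and we use the Green formula
\eqref{eq:green} twice.
\begin{itemize}
\item For two dilates of $u$, it expresses the increment of the energy through
first derivatives only. This gives the derivative of the frequency (Lemma
\ref{l:derivative}).
\item For a dilate of $u$ and one blow-up limit $P$, it shows that the angle
between them cannot open up again once it is small. This gives at once the
convergence of the whole family and the exact rate $\rho^\ell$ (Lemma
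\ref{l:unique}).
\end{itemize}
The weight is chosen so that $V$ is controlled by the Sobolev inequality for
\emph{compactly supported} functions. Besides this embedding, we quote only
hypoellipticity and the classical unique continuation principle outside
$\Sigma$. All three are also used in \cite{AFL}. No result of \cite{AFL} is
used here.

Several ingredients have precedents. Frequencies made of weighted volume
integrals were introduced by Kukavica \cite{Ku}. The closest to ours is that of
Banerjee and Garofalo \cite{BG16}, who differentiate it by a Rellich identity,
for solutions with square integrable horizontal second derivatives and for
potentials bounded by a multiple of $|x|^{2\alpha}/d^{2\alpha}$. The Hilbert
space viewpoint on logarithmic convexity is that of Agmon and Nirenberg
\cite{AN}. Pairing two dilates is suggested by the classical fact that, for a
harmonic function $v$, the spherical mean of $v(a\,\cdot)v(b\,\cdot)$ depends
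only on $ab$. Proving uniqueness of blow-ups by comparison with one of them is
an idea of Monneau \cite{Mo}; see Garofalo and Rotz \cite{GR} for related
monotonicity formulas for $\Delta_\alpha$. Finally, Figalli, Ros-Oton and Serra
\cite[Appendix B]{FRS} obtain nondegeneracy in the thin obstacle problem from a
logarithmic derivative much like the one in Lemma \ref{l:unique}.

\begin{remark}
The proof shows directly that $\ell\in\N$ and that the limit in
\eqref{eq:main} is a polynomial annihilated by $\Delta_\alpha$. This agrees
with the explicit description of the spectrum of $\mathcal L_\Theta$, due to
Garofalo and Shen \cite{GS} and De Bie and Lian \cite{DL} for $h\ge2$, and to
Bramati and Luzzini \cite{BL} for $h=1$.
\end{remark}

\subsection{Unique continuation}

As observed in \cite{AFL}, Theorem \ref{t:main} rules out zeros of infinite
order on $\Sigma$.

\begin{corollary}\label{c:sucp}
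Let $\Omega$ and $V$ be as in Theorem \ref{t:main}. If a weak solution $u$ of
\eqref{eq:u} satisfies $\int_{B_\rho}|x|^{2\alpha}u^2=O(\rho^n)$ as
$\rho\to0^+$ for every $n\in\N$, then $u\equiv0$ in $\Omega$.
\end{corollary}

For other classes of potentials, strong unique continuation was proved by
Garofalo \cite{Ga} with the frequency method, and by Garofalo and Shen
\cite{GS}, De Bie and Lian \cite{DL}, and Banerjee and Garofalo \cite{BG26}
with Carleman estimates. The last paper allows $|V|\le Cd^{-2+\epsilon}$,
$\epsilon>0$, when $h\ge3$ and $0<\alpha\le1$. These results do not cover the
whole range of Theorem \ref{t:main}.

Section \ref{s:setting} fixes the notation and states the three quoted results.
Section \ref{s:spherical} recalls the eigenvalue problem on $\Sp$. The proofs of
Theorem \ref{t:main} and Corollary \ref{c:sucp} occupy Section
\ref{s:monotonicity}. A standard $L^\infty$ estimate, needed only for the
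uniform convergence, is proved in Section \ref{s:regularity}.

\section{Functional setting}\label{s:setting}

Put
\[
\na v:=(\nabla_xv,|x|^\alpha\nabla_yv),\qquad
Xv:=x\cdot\nabla_xv+(\alpha+1)\,y\cdot\nabla_yv .
\]
The field $X$ generates the dilations, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:X}
|x|^\alpha|Xv|\le d^{\alpha+1}|\na v| .
\end{equation}

For $U\subset\R^N$ open, $\Wa(U)$ consists of the $v\in L^2(U)$ whose
distributional derivatives $\partial_{x_i}v$ and $x^J\partial_{y_j}v$,
$|J|=\alpha$, belong to $L^2(U)$. Its norm is
$(\int_Uv^2+|\na v|^2)^{1/2}$, and $W^{1,2}_{\alpha,0}(U)$ is the closure of
$C_c^\infty(U)$. Mollification in $y$ commutes with these derivatives and
produces a function in $W^{1,2}_{\rm loc}$, which can then be mollified in all
variables. Hence every $v\in\Wa(U)$ is a limit of smooth functions in $\Wa(U')$
for $U'\Subset U$, and it lies in $W^{1,2}_{\alpha,0}(U)$ if its support is
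compact. The usual rules for truncations and for products with Lipschitz
functions follow.

We may assume $\sigma<\infty$. Let $2^*:=2Q/(Q-2)$, with $2^*=\infty$ if $Q=2$,
and define $q$ and $\eps$ by
\[
\frac1\sigma+\frac2q=1,\qquad \eps:=2-\frac Q\sigma .
\]
By \eqref{eq:V} we have $2<q<2^*$ and $\eps>0$. For
$f\in L^{q/(q-1)}_{\rm loc}(U)$, a function $v\in W^{1,2}_{\alpha,\rm loc}(U)$
is a weak solution of $-\Delta_\alpha v=f$ if
$\int\na v\cdot\na\varphi=\int f\varphi$ for all compactly supported
$\varphi\in\Wa(U)$. By (A) below, $f=Vu$ is admissible.

We use the following known results.
\begin{itemize}
\item[(A)] \emph{Sobolev embedding} (Franchi and Lanconelli \cite{FL}, Kogoj
and Lanconelli \cite[Section 3]{KL}; classical for $\alpha=0$). Let $U$ be
bounded and $2\le p<2^*$. Then $\|v\|_{L^p}\le C\|\na v\|_{L^2}$ for
$v\in W^{1,2}_{\alpha,0}(U)$, and the embedding
$W^{1,2}_{\alpha,0}(U)\subset L^p(U)$ is compact.
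\item[(B)] \emph{Hypoellipticity} (H\"ormander \cite{Ho}). If $v$ is a
distribution in $U$ and $\Delta_\alpha v\in C^\infty(U)$, then
$v\in C^\infty(U)$.
\item[(C)] \emph{Elliptic unique continuation} (Sogge \cite{So}, Koch and
Tataru \cite{KT}). Let $U\subset\R^n$, $n\ge3$, be open and connected. Let $A$
be a smooth field of positive definite symmetric matrices on $U$, and let
$W\in L^p_{\rm loc}(U)$ with $p>n/2$. If a weak solution
$v\in W^{1,2}_{\rm loc}(U)$ of $-\operatorname{div}(A\nabla v)=Wv$ vanishes on
a nonempty open set, then $v\equiv0$.
\end{itemize}
Statement (C) applies to \eqref{eq:u} in every connected open subset of
$\Omega\setminus\Sigma$. For $N\ge3$ this is because $\sigma>N/2$. For $N=2$
one adds a dummy variable and notes that
$V\in W^{1,1}_{\rm loc}\subset L^2_{\rm loc}$.

We now introduce the Lipschitz weight
\[
\eta:=(1-d^{2\alpha+2})_+=\big(1-|x|^{2\alpha+2}-(\alpha+1)^2|y|^2\big)_+
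\]
and the quantities
\[
\langle v,w\rangle:=4(\alpha+1)\int_{B_1}\eta\,|x|^{2\alpha}vw,\qquad
\|v\|:=\langle v,v\rangle^{1/2},\qquad
E(v):=\int_{B_1}|\na(\eta v)|^2 .
\]
Let $L^2_\eta$ be the weighted $L^2$ space on $B_1$ with this scalar product.
By \eqref{eq:X}, the operator $X:\Wa(B_1)\to L^2_\eta$ is bounded.

For $v,w\in\Wa(B_2)$ we can apply (A) to $\eta v$ and $\eta w$. With
H\"older's inequality this gives
\begin{equation}\label{eq:form}
\Big|\int\eta^2\,Wvw\Big|\le C\|W\|_{L^\sigma(B_1)}E(v)^{1/2}E(w)^{1/2} .
\end{equation}
Since $\eta\ge3/4$ in $B_{1/2}$, it also gives
\begin{equation}\label{eq:half}
\|v\|_{\Wa(B_{1/2})}+\|v\|_{L^q(B_{1/2})}\le C\,E(v)^{1/2},
\end{equation}
and a family on which $E$ is bounded is precompact in $L^2(B_{1/2})$.

\section{The spherical operator}\label{s:spherical}

Write the points of $\R^N\setminus\{0\}$ as $\delta_\rho\Theta$, with $\rho=d$
and $\Theta\in\Sp$, and put $\psi:=|x|^{2\alpha}/d^{2\alpha}$. The measure
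$\Ha$ and the operator $\mathcal L_\Theta$ on $\Sp$ are defined by
\[
dx\,dy=\rho^{Q-1}d\rho\,d\Ha,\qquad
\Delta_\alpha=\psi\Big(\partial_\rho^2+\frac{Q-1}\rho\,\partial_\rho
+\frac{(\alpha+1)^2}{\rho^2}\,\mathcal L_\Theta\Big).
\]
We extend functions on $\Sp$ to homogeneous functions of degree $0$. The
bilinear form of $-\mathcal L_\Theta$ is then
\[
b(\Psi,\Phi):=\frac1{(\alpha+1)^2}\int_\Sp\na\Psi\cdot\na\Phi\,d\Ha .
\]
Its domain $\Wa(\Sp)$ is the closure of $C^\infty(\Sp)$ for the norm
$(b(\Phi,\Phi)+\int_\Sp\Phi^2d\Ha)^{1/2}$. As in \cite{AFL}, a nonzero
$\Psi\in\Wa(\Sp)$ is an eigenfunction with eigenvalue $\mu$ if
\begin{equation}\label{eq:eig}
b(\Psi,\Phi)=\mu\int_\Sp\psi\,\Psi\Phi\,d\Ha
\qquad\text{for all }\Phi\in\Wa(\Sp).
\end{equation}
We need only the following separation of variables.

\begin{lemma}\label{l:sphere}
Let $P\not\equiv0$ be a polynomial, homogeneous of degree $\ell$, with
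$\Delta_\alpha P=0$. Then $\Psi:=P|_\Sp$ is an eigenfunction of
$-\mathcal L_\Theta$ with eigenvalue $\mu=\ell(\ell+Q-2)/(\alpha+1)^2$, and
\eqref{eq:ell} holds.
\end{lemma}

\begin{proof}
Differentiating $d$ gives $\na d\cdot\na v=\psi\,Xv/d$ for smooth $v$. Thus
$|\na d|^2=\psi$, and $\na d\cdot\na\Phi=0$ for $\Phi\in C^\infty(\Sp)$. Test
the equation for $P=\rho^\ell\Psi$ with $g(\rho)\Phi$, where
$g\in C_c^\infty(0,\infty)$:
\[
\ell\int_0^\infty\!\rho^{\ell+Q-2}g'\,d\rho\int_\Sp\psi\,\Psi\Phi\,d\Ha
+(\alpha+1)^2\,b(\Psi,\Phi)\int_0^\infty\!\rho^{\ell+Q-3}g\,d\rho=0 .
\]
An integration by parts in $\rho$ gives \eqref{eq:eig} for smooth $\Phi$, hence
for all $\Phi$. Formula \eqref{eq:ell} follows since $\ell\ge0$ and $Q\ge2$.
\end{proof}

\section{The monotonicity formula}\label{s:monotonicity}

Most of this section is devoted to the local form of Theorem \ref{t:main}.

\begin{proposition}\label{p:local}
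Assume \eqref{eq:V} and $0\in\Omega$. Let $u$ be a weak solution of
\eqref{eq:u} which does not vanish identically in any neighborhood of $0$. Then
there are $\ell\in\N$ and a polynomial $P_0\not\equiv0$, homogeneous of degree
$\ell$ and with $\Delta_\alpha P_0=0$, such that
$\rho^{-\ell}u\circ\delta_\rho\to P_0$ as $\rho\to0^+$, in $\Wa(B_r)$ and in
$L^\infty(B_r)$, for every $r>0$.
\end{proposition}

We begin with the two identities on which the proof rests.

\begin{lemma}\label{l:identities}
Let $v,w\in\Wa(B_2)$ be weak solutions of $-\Delta_\alpha v=f$ and
$-\Delta_\alpha w=g$, and put $\kappa:=\alpha+Q/2$. Then
\begin{gather}
\langle Xv,w\rangle-\langle v,Xw\rangle=\int\eta^2(gv-fw),\label{eq:green}\\
E(v)=\langle Xv,v\rangle+\kappa\|v\|^2+\int\eta^2fv .\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
In $B_1$ the weight $\eta$ is a polynomial, and
\[
\na\eta\cdot\na v=-2(\alpha+1)|x|^{2\alpha}Xv,\qquad
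\Delta_\alpha\eta=-4(\alpha+1)\kappa\,|x|^{2\alpha}.
\]
Testing the equation for $v$ with $\eta^2w$ therefore gives
\begin{equation}\label{eq:test}
\langle Xv,w\rangle=\int\eta^2(\na v\cdot\na w-fw).
\end{equation}
Exchanging $v$ and $w$ and subtracting, we get \eqref{eq:green}. Next,
\[
|\na(\eta v)|^2=\eta^2|\na v|^2+\na\eta\cdot\na(\eta v^2).
\]
The integral over $B_1$ of the last term is
$-\int_{B_1}\eta v^2\Delta_\alpha\eta=\kappa\|v\|^2$; this is clear for smooth
$v$ and follows in general by density. Now \eqref{eq:test} with $w=v$ gives
\eqref{eq:energy}.
\end{proof}

Let $u$ be as in Proposition \ref{p:local}, and fix $t_0$ with
$B_{2e^{t_0}}\Subset\Omega$. For $t\le t_0$ put
\[
u_t:=u\circ\delta_{e^t},\qquad V_t:=e^{2t}\,V\circ\delta_{e^t},
\qquad\text{so that}\qquad -\Delta_\alpha u_t=V_tu_t\ \text{ in }B_2 .
\]
Dots denote derivatives in $t$, and constants do not depend on $t$.

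Dilations act continuously on $L^2$, so $t\mapsto u_t$ is continuous with
values in $\Wa(B_2)$. The identity $u_s-u_t=\int_t^sXu_\tau\,d\tau$ holds for
smooth functions, and it extends to $u$ by density as an identity in
$L^2_\eta$. Hence $t\mapsto u_t$ is $C^1$ with values in $L^2_\eta$, and
$\dot u_t=Xu_t$. In the same way $t\mapsto V_t$ is $C^1$ with values in
$L^\sigma(B_1)$, and $\dot V_t=e^{2t}(2V+XV)\circ\delta_{e^t}$. Since
$\delta_\rho$ has Jacobian $\rho^Q$,
\begin{equation}\label{eq:small}
\|V_t\|_{L^\sigma(B_1)}+\|\dot V_t\|_{L^\sigma(B_1)}\le Ce^{\eps t}.
\end{equation}

We define the height, the energy, the frequency and the normalized solution by
\[
H(t):=\|u_t\|^2,\quad D(t):=\langle Xu_t,u_t\rangle,\quad
\Fr(t):=\frac{D(t)}{H(t)},\quad w_t:=\frac{u_t}{\sqrt{H(t)}} .
\]
The assumption on $u$ says that $H(t)>0$ for all $t\le t_0$. From $H'=2D$ we
get
\begin{equation}\label{eq:basic}
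(\log H)'=2\Fr,\qquad \dot w_t=Xw_t-\Fr w_t .
\end{equation}
Note also that $\|w_t\|=1$, $\langle Xw_t,w_t\rangle=\Fr$ and
$-\Delta_\alpha w_t=V_tw_t$.

\begin{lemma}\label{l:derivative}
The function $\Fr$ is of class $C^1$, and
\begin{equation}\label{eq:N'}
\Fr'(t)=2\|\dot w_t\|^2-\int\eta^2\,\dot V_t\,w_t^2 .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the scalar product and using \eqref{eq:green} with $v=u_t$ and
$w=u_s$, we find
\begin{align*}
\langle u_s-u_t,\,Xu_s+Xu_t\rangle
&=D(s)-D(t)+\langle Xu_t,u_s\rangle-\langle u_t,Xu_s\rangle\\
&=D(s)-D(t)+\int\eta^2(V_s-V_t)\,u_su_t .
\end{align*}
Divide by $s-t$ and let $s\to t$, using \eqref{eq:form} in the last term. We
obtain
\[
D'(t)=2\|Xu_t\|^2-\int\eta^2\,\dot V_t\,u_t^2 ,
\]
which is continuous in $t$. Since $\Fr'=D'/H-2\Fr^2$ and
$\|\dot w_t\|^2=\|Xw_t\|^2-\Fr^2$, this proves \eqref{eq:N'}.
\end{proof}

\begin{lemma}\label{l:limit}
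As $t\to-\infty$, the quantity $E(w_t)$ stays bounded, $\Fr(t)$ has a finite
limit $\ell$, and
\begin{equation}\label{eq:N}
\Fr(t)-\ell=2\int_{-\infty}^t\|\dot w_s\|^2\,ds+O(e^{\eps t}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, \eqref{eq:form} and \eqref{eq:small},
$E(w_t)\le\Fr+\kappa+Ce^{\eps t}E(w_t)$. After decreasing $t_0$ we thus have
\[
0\le E(w_t)\le2(\Fr+\kappa),\qquad\text{and hence}\qquad
\Big|\int\eta^2\,\dot V_t\,w_t^2\Big|\le C_0e^{\eps t}(\Fr+\kappa).
\]
By \eqref{eq:N'}, the nonnegative function
$(\Fr+\kappa)\exp(C_0e^{\eps t}/\eps)$ is nondecreasing. So $\Fr$ has a finite
limit at $-\infty$, and $E(w_t)$ is bounded. The last term in \eqref{eq:N'} is
then $O(e^{\eps t})$, and \eqref{eq:N} follows by integration.
\end{proof}

Next we produce a single blow-up limit.

\begin{lemma}\label{l:blowup}
The functions $w_t$ stay bounded in $\Wa(B_1)$ as $t\to-\infty$. Moreover
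$\ell\in\N$, and there are a sequence $t_n\to-\infty$ and a polynomial $P$,
homogeneous of degree $\ell$, such that $\Delta_\alpha P=0$, $\|P\|=1$ and
$\|w_{t_n}-P\|\to0$.
\end{lemma}

\begin{proof}
We have $w_t\circ\delta_2=\big(H(t+\log2)/H(t)\big)^{1/2}w_{t+\log2}$, and the
ratio is bounded because $(\log H)'=2\Fr$ is. So $E(w_t\circ\delta_2)$ is
bounded. By \eqref{eq:half} and the compactness statement after it, $w_t$ is
bounded in $\Wa(B_1)\cap L^q(B_1)$ and precompact in $L^2(B_1)$.

The integral in \eqref{eq:N} is finite, so we can choose $t_n\to-\infty$ with
$\|\dot w_{t_n}\|\to0$. Along a subsequence, $w_{t_n}$ converges to some $P$
weakly in $\Wa(B_1)$ and strongly in $L^2(B_1)$. In particular
$\|w_{t_n}-P\|\to0$ and $\|P\|=1$. Passing to the weak limit in
$-\Delta_\alpha w_t=V_tw_t$ and in $\dot w_t=Xw_t-\Fr w_t$, and using
\eqref{eq:small}, we get
\[
\Delta_\alpha P=0,\qquad XP=\ell P\qquad\text{in }B_1 .
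\]
By (B), $P$ is smooth in $B_1$. The second equation then gives
$P\circ\delta_\rho=\rho^\ell P$ for $0<\rho\le1$, and so
\[
\partial_x^\beta\partial_y^\gamma P
=\rho^{\,|\beta|+(\alpha+1)|\gamma|-\ell}\,
(\partial_x^\beta\partial_y^\gamma P)\circ\delta_\rho\qquad\text{in }B_1 .
\]
Letting $\rho\to0$, we see that all derivatives of order greater than $\ell$
vanish. Thus $P$ is a polynomial, which we regard as defined on $\R^N$. Each of
its monomials $x^\beta y^\gamma$ satisfies $|\beta|+(\alpha+1)|\gamma|=\ell$,
so $\ell\in\N$.
\end{proof}

The second use of the Green formula shows that $P$ attracts the whole family.

\begin{lemma}\label{l:unique}
As $t\to-\infty$ we have $\|w_t-P\|\to0$ and $e^{-\ell t}\sqrt{H(t)}\to c$ for
some $c\in(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\theta(t):=\langle w_t,P\rangle$. Then $|\theta|\le1$ and
$\theta(t_n)\to1$. By \eqref{eq:basic} and by \eqref{eq:green} with $v=w_t$ and
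$w=P$,
\begin{equation}\label{eq:theta}
\theta'=(\ell-\Fr)\,\theta-\int\eta^2V_tw_tP=(\ell-\Fr)\,\theta+O(e^{\eps t}).
\end{equation}
The last step uses \eqref{eq:form}, \eqref{eq:small} and the bound on $E(w_t)$.
By \eqref{eq:N} we have $\ell-\Fr\le Ce^{\eps t}$. Hence
$(\theta^2)'\le Ce^{\eps t}$, and
\[
\theta(t)^2\ge\theta(t_n)^2-Ce^{\eps t_n}\qquad\text{for all }t\le t_n .
\]
Therefore $\theta^2\to1$ as $t\to-\infty$. Since $\theta$ is continuous and
$\theta(t_n)\to1$, we get $\theta\to1$, that is, $\|w_t-P\|^2=2-2\theta\to0$.

We may now divide \eqref{eq:theta} by $\theta$. With \eqref{eq:basic} this
gives
\[
\frac{d}{dt}\log\Big(e^{-\ell t}\sqrt{H(t)}\;\theta(t)\Big)=O(e^{\eps t}).
\]
The right-hand side is integrable at $-\infty$, so the logarithm has a finite
limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
The function $z_t:=w_t-P$ is bounded in $\Wa(B_1)$, so $\|Xz_t\|$ and $E(z_t)$
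are bounded. It satisfies $\|z_t\|\to0$ and
\[
-\Delta_\alpha z_t=V_tw_t=V_tz_t+V_tP .
\]
By \eqref{eq:energy}, \eqref{eq:form} and \eqref{eq:small},
\[
E(z_t)=\langle Xz_t,z_t\rangle+\kappa\|z_t\|^2+\int\eta^2V_tw_tz_t
\longrightarrow0 .
\]
By \eqref{eq:half}, $z_t\to0$ in $\Wa(B_{1/2})$ and in $L^q(B_{1/2})$.
Proposition \ref{p:sup}, with $W=V_t$ and $f=V_tP$, then gives $z_t\to0$ in
$L^\infty(B_{1/4})$.

Put $P_0:=cP$ and $U_\rho:=\rho^{-\ell}u\circ\delta_\rho$. Since
$U_{e^t}=e^{-\ell t}\sqrt{H(t)}\,w_t$, Lemma \ref{l:unique} shows that
$U_\rho\to P_0$ in $\Wa(B_{1/4})$ and in $L^\infty(B_{1/4})$. The same follows
in every $B_r$, because
\[
U_\rho-P_0=(4r)^\ell\,(U_{4r\rho}-P_0)\circ\delta_{1/(4r)} .\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}

Let $Z$ be the open set of points of $\Omega$ near which $u$ vanishes almost
everywhere. We have to show that $0\notin Z$. When $h=1$, the set
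$\Omega\setminus\Sigma$ may have components far from the origin, so (C) alone
is not enough. We cross $\Sigma$ by a blow-up, an idea taken from the proof of
\cite[Corollary 1.1]{AFL}.

We claim that $Z$ is closed in $\Omega$. Let $\zeta\in\Omega\cap\overline Z$.
If $\zeta\notin\Sigma$, then (C), applied in a small ball around $\zeta$, gives
$\zeta\in Z$. If $\zeta\in\Sigma$, take a Euclidean ball $U\subset\Omega$
centered at $\zeta$. The open set $Z$ meets one of the half-balls
$U\cap\{\pm x_1>0\}$. These do not meet $\Sigma$, so by (C) the function $u$
vanishes in one of them. Suppose that $\zeta\notin Z$. Then Proposition
\ref{p:local} applies at $\zeta$, after a translation in $y$. As the dilations
preserve the half-spaces $\{\pm x_1>0\}$, it yields a nonzero polynomial that
vanishes on a half-space. This is impossible, and the claim follows.

Since $\Omega$ is connected and $u\not\equiv0$, we conclude that
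$Z=\emptyset$. Thus Proposition \ref{p:local} applies at the origin. By Lemma
\ref{l:sphere} and homogeneity, its limit $P_0$ has the form stated in
\eqref{eq:ell}--\eqref{eq:main}, with $\Psi=P_0|_\Sp$. Finally, $u$ is
continuous near $0$ by Remark \ref{r:continuity}, so convergence in
$L^\infty(B_r)$ is uniform convergence. \qed

\subsection{Proof of Corollary \ref{c:sucp}}

If $u\not\equiv0$, Theorem \ref{t:main} gives
\[
\rho^{-2\ell-2\alpha-Q}\int_{B_\rho}|x|^{2\alpha}u^2\longrightarrow
\int_{B_1}|x|^{2\alpha}P_0^2>0 ,
\]
which contradicts the assumption for $n>2\ell+2\alpha+Q$. \qed

\section{A regularity result}\label{s:regularity}

The estimate below is proved by De Giorgi's classical iteration and depends
only on (A). We include the argument for completeness.

\begin{proposition}\label{p:sup}
Let $W,f\in L^\sigma(B_1)$ with $\|W\|_{L^\sigma(B_1)}\le1$, and let
$v\in\Wa(B_1)$ be a weak solution of $-\Delta_\alpha v=Wv+f$. Then, with
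$C=C(h,k,\alpha,\sigma)$,
\[
\|v\|_{L^\infty(B_{1/4})}\le
C\big(\|v\|_{L^q(B_{1/2})}+\|f\|_{L^\sigma(B_1)}\big).
\]
\end{proposition}

\begin{proof}
The pair $(v,f)$ may be multiplied by any real constant. It therefore suffices
to show that $v\le1$ in $B_{1/4}$ whenever $\|f\|_{L^\sigma(B_1)}\le1$ and
$\|v\|_{L^q(B_{1/2})}$ is below a fixed threshold. For $n\in\N$ put
\[
r_n:=\tfrac14(1+2^{-n}),\qquad v_n:=(v-1+2^{-n})_+,\qquad
Y_n:=\|v_n\|_{L^q(B_{r_n})},
\]
and $A_n:=B_{r_n}\cap\{v_{n+1}>0\}$. On $A_n$ we have $1\le2^{n+1}v_n$ and
$0<v\le2^{n+2}v_n$. In particular $|A_n|\le(2^{n+1}Y_n)^q$.

Let $0\le\chi_n\le1$ be a Lipschitz function of $d$, equal to $1$ in
$B_{r_{n+1}}$ and to $0$ outside $B_{r_n}$, with $|\na\chi_n|\le C2^n$. Testing
the equation with $\chi_n^2v_{n+1}$ gives
\begin{align*}
\int|\na(\chi_nv_{n+1})|^2
&=\int|\na\chi_n|^2v_{n+1}^2+\int(Wv+f)\,\chi_n^2v_{n+1}\\
&\le C4^n\int_{A_n}(1+|W|+|f|)\,v_n^2\le C4^nY_n^2 .
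\end{align*}
Fix $p\in(q,2^*)$ and let $\beta:=1-q/p\in(0,1)$. By H\"older's inequality and
(A),
\[
Y_{n+1}\le|A_n|^{\beta/q}\,\|\chi_nv_{n+1}\|_{L^p}\le C_14^nY_n^{1+\beta}.
\]
If $C_1Y_0^\beta\le4^{-1/\beta}$, induction gives $Y_n\le4^{-n/\beta}Y_0$.
Hence $Y_n\to0$, and $v\le1$ almost everywhere in $B_{1/4}$.
\end{proof}

\begin{remark}\label{r:continuity}
A weak solution $u$ of \eqref{eq:u} has a continuous representative near $0$.
Indeed, by \eqref{eq:small} and Proposition \ref{p:sup} it is bounded near $0$,
so we can fix $t$ with $g:=V_tu_t\in L^\sigma(B_1)$. Take
$g_n\in C_c^\infty(B_1)$ with $g_n\to g$ in $L^\sigma(B_1)$. By the
Lax--Milgram theorem there are $\varphi_n\in W^{1,2}_{\alpha,0}(B_1)$ with
$-\Delta_\alpha\varphi_n=g-g_n$. They tend to $0$ in $L^q(B_1)$ by (A), and so
in $L^\infty(B_{1/4})$ by Proposition \ref{p:sup}. The functions
$u_t-\varphi_n$ are smooth by (B), and they converge to $u_t$ in
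$L^\infty(B_{1/4})$.
\end{remark}

\end{document}
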